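\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\mean#1{\{\!\!\{\,#1\,\}\!\!\}}
\def\Normt#1{|\!|\!| #1 |\!|\!|}
\def\eps{\varepsilon}

\begin{document}

\title[A sharp reverse Weinstock inequality]
{A sharp reverse Weinstock inequality: the exact constant in the boundary
Poincar\'e inequality for convex plane domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the first positive Steklov eigenvalue of a convex plane domain with area $A$ and
perimeter $P$ is greater than $2j_{1,1}^2A/P^3$, where $j_{1,1}$ is the first positive zero of
the Bessel function $J_1$. The constant is exact and is approached by thin isosceles triangles.
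This is a lower counterpart of Weinstock's inequality and an analog of the Payne--Weinberger
theorem for boundary traces with zero mean. It gives an explicit constant in the trace
Poincar\'e inequality for every convex plane domain and every part of its boundary.
\end{abstract}

\maketitle

\section{Introduction}

Consider a bounded Lipschitz domain $\Omega\subset\mathbb R^2$ and a measurable set
$\Gamma\subset\partial\Omega$ of positive length. We write $\|\cdot\|_{2,\omega}$ for the
$L^2(\omega)$ norm and $\mean{w}_\omega$ for the average of $w$ over $\omega$. This paper is
about the smallest constant in the inequality
\begin{equation}\label{trace}
\|w\|_{2,\Gamma}\le C_2(\Omega,\Gamma)\|\nabla w\|_{2,\Omega},\qquad
w\in H^1(\Omega),\quad \mean{w}_\Gamma=0.
\end{equation}
The average is the best constant approximation in $L^2$, so that
\begin{equation}\label{mono}
C_2(\Omega,\Gamma)\le C_2(\Omega,\partial\Omega)=\sigma(\Omega)^{-\frac12}.
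\end{equation}
Here $\sigma(\Omega)$ is the first positive eigenvalue of the Steklov problem
\begin{equation}\label{stek}
\Delta v=0\quad\mbox{in}\quad\Omega;\qquad
\partial_{\bf n}v=\sigma v\quad\mbox{on}\quad\partial\Omega .
\end{equation}
Throughout, $A$, $P$, $D$, and $r$ are the area, perimeter, diameter, and inradius of $\Omega$.

A.I.~Nazarov and S.I.~Repin \cite{NR} computed $C_2$ for rectangles, boxes, and isosceles right
triangles with several choices of $\Gamma$. They also showed that such constants lead to
guaranteed error bounds for elliptic problems. Estimates for other simplices were derived from
these values by affine maps in \cite{MR}. For the usual Poincar\'e constant $C_P$ no reference
domain is needed: L.E.~Payne and H.F.~Weinberger \cite{PW} showed that $C_P\le D/\pi$ for every
convex domain. In the plane this gives $C_P\le P/(2\pi)$, and thin rectangles show that both
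constants are exact. It is natural to ask for a theorem of the same kind for $C_2$, that is, for
an exact lower bound of $\sigma$ over all convex domains.

Exact upper bounds of $\sigma$ are well understood. R.~Weinstock \cite{We} proved that
$\sigma P\le2\pi$ for simply connected domains. This has been extended to convex bodies in all
dimensions \cite{BFNT} and, recently, to polygons with a given number of sides \cite{CZ}. Less is
known in the opposite direction (see the survey \cite{CGGS}, and \cite{CCH} for recent bounds on
smooth manifolds). Payne \cite{Pa} bounded $\sigma$ from below by the least curvature of the
boundary, which gives nothing for a polygon. An estimate of J.R.~Kuttler and V.G.~Sigillito
\cite{KS}, combined with \cite{PW}, gives $\sigma\ge4.76\,A/P^3$ for convex domains (see
(\ref{crude}) below). A.~Henrot and M.~Michetti \cite{HM} found the limit of the problem
(\ref{stek}) on convex domains collapsing to a segment and analysed it for triangles. As far as
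we know, no exact bound has been available that has the right order on all convex plane domains.

We prove such a bound. Let $j=j_{1,1}=3.83170\ldots$ be the first positive zero of $J_1$. Then
for every bounded convex plane domain
\begin{equation}\label{main}
\sigma(\Omega)\,P>2j^2\,\frac{A}{P^2},\qquad 2j^2=29.3639\ldots,
\end{equation}
and the constant cannot be increased (Theorem \ref{ThMain}). In particular,
$C_2(\Omega,\Gamma)<P/(j\sqrt r)$, which is exact as well. In contrast with the Payne--Weinberger
theorem, the extremal sequence consists of thin isosceles triangles rather than rectangles.

The slicing argument of \cite{PW} is not suited to this problem, because the cuts create new
boundary. Instead, we shrink a polygon through its inner parallel sets. These sets are a
classical tool for torsion and Dirichlet problems; see, e.g., \cite{Po,FGL}, and \cite{Ft} for
the Cheeger constant. In our case the derivative of $\sigma P^3/A$ is controlled by a quadratic
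form on a circle, with point masses at the vertices. We show that below the level $2j^2$ a
slight modification of $\sigma P^3/A$ decreases at a definite rate, unless almost all the mass is
at one vertex. In the exceptional case the polygon almost fills a very narrow wedge, and the same
form controls the eigenfunction pointwise.

Section 2 treats these narrow polygons by a reduction to Bessel's equation. Inner parallel
polygons are studied in Section 3, and (\ref{main}) is proved in Section 4. In Section 5 the
result is applied to an error estimate from \cite{NR}. The argument is two-dimensional, and we
do not determine the exact constants in higher dimensions.

\section{Estimates for narrow polygons}

It is convenient to work with the scale invariant quantities
\begin{equation}\label{Phi}
a=\frac A{P^2}\le\frac1{4\pi}<0.08,\qquad
\Phi(\Omega)=\frac{\sigma(\Omega)P^3}{A\,(1+a^2)} .
\end{equation}
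The factor $1+a^2$ serves only to make (\ref{main}) strict. The number $j$ enters through the
following one-dimensional inequality.

\begin{Lemma}\label{bessel}
Let $h\ge0$ be a concave piecewise affine function on $[0,1]$ with $\int_0^1h\,dx=A>0$. Then
$$
\int_0^1\frac{q^2}{h}\,dx\le\frac2{j^2A}\int_0^1q'^2\,dx,\qquad q\in H^1_0(0,1).
$$
\end{Lemma}

\begin{proof}
The function $\phi(x)=\sqrt x\,J_1(j\sqrt x)$ is positive on $(0,1)$ and satisfies
$\phi''+\frac{j^2}{4x}\phi=0$. Hence for $q\in C_0^\infty(0,1)$
$$
\int_0^1\Big(q'^2-\frac{j^2}{4x}q^2\Big)dx=\int_0^1\phi^2\big((q/\phi)'\big)^2dx\ge0.
$$
The inequality extends to $H^1_0(0,1)$ by Fatou's lemma, and it remains true with $1-x$ in
place of $x$.

For $t\in[0,1]$ define $T_t$ by
$$
\frac1{T_t(x)}=\max\Big\{\frac t{2x};\frac{1-t}{2(1-x)}\Big\}\le\frac t{2x}+\frac{1-t}{2(1-x)} .
$$
Then $\int_0^1 q^2/T_t\,dx\le2j^{-2}\int_0^1q'^2dx$. The subgraph of $T_t$ is a triangle of unit
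area with apex over $t$. Therefore $h/A$ is a convex combination of $T_0$, $T_1$, and the
functions $T_t$ corresponding to the break points of $h$. It remains to use the convexity of
$z\mapsto1/z$.
\end{proof}

We call a convex polygon \emph{narrow} if, after a similarity transformation, it has a vertex at
the origin (the \emph{tip}), its projection on the $x$-axis is $(0,1)$, and for some $\eps$
\begin{equation}\label{narrow}
\Omega\subset\{|y|<\eps x\},\qquad 0<\eps\le\frac1{800},\qquad A\ge0.992\,\eps .
\end{equation}
In the rest of this section $\Omega$ is a narrow polygon in this position. Thus
$$
\Omega=\{0<x<1,\ -g_-(x)<y<g_+(x)\},
$$
where $g_\pm$ are concave, $g_\pm(0)=0$, and $g_\pm'\le\eps$. We put $h=g_++g_-$ and $E=P-2$.
Comparison with the triangle $\{|y|<\eps x,\ x<1\}$ gives
$$
h\le2\eps x,\qquad A\le\eps,\qquad 0<E<0.003,\qquad \int_0^1(2\eps x-h)\,dx\le0.008\,\eps .
$$

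\begin{Lemma}\label{geom}
We have $0\le g_\pm'\le\eps$ on $(0,\frac12)$, and $E\ge64\eps^2$.
\end{Lemma}

\begin{proof}
The function $2\eps x-h$ is convex, nonnegative, and nondecreasing. Its integral is at least
$\frac18$ of its slope at any point of $(0,\frac12)$. Hence $h'\ge1.9\eps$ on $(0,\frac12)$, and
$g'_\pm=h'-g'_\mp\ge0$ there.

The part of $\partial\Omega$ to the left of the line $x=1-t$ has length at least $2(1-t)$. The
other part joins the ends of a chord of length $h(1-t)$ and touches the line $x=1$. By reflection
in this line, its length is at least $\sqrt{h(1-t)^2+4t^2}$. Consequently,
$h(1-t)^2\le E(E+4t)$. If $E<64\eps^2\le10^{-4}$, then $h(1-t)\le8\eps(0.01+2\sqrt t)$, and
$$
0.008\ge\int_0^{1/64}\big(2(1-t)-0.08-16\sqrt t\big)dt
=\frac1{32}-\frac1{4096}-\frac1{800}-\frac1{48}>0.0089 .
$$
This contradiction proves the second claim.
\end{proof}

Next we estimate the traces $w_\pm(x)=w(x,\pm g_\pm(x))$ by means of averages over vertical
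chords. A similar flux computation is used for the Neumann problem in \cite{LSW}.

\begin{Lemma}\label{flux}
Let $w\in H^1(\Omega)$ and $c=\frac12\int_0^1(w_++w_-)\,dx$. Then
$$
S[w]:=\int_0^1\big((w_+-c)^2+(w_--c)^2\big)dx\le\frac{4(1+34\eps^2)}{j^2A}\,
\|\nabla w\|^2_{2,\Omega}.
$$
\end{Lemma}

\begin{proof}
By density we may assume that $w$ is smooth in $\overline\Omega$. Put $S=S[w]$,
$f_\pm=w_\pm-c$, and $q(x)=\int_0^x(f_++f_-)$. Then $q(0)=q(1)=0$ and $\int_0^1q'^2dx\le2S$.
Let $W(x)$ be the average of $w$ over the vertical chord, and let
$$
\eta=\frac{y+g_-}{h}\in[0,1],\qquad b=\eta g_+'-(1-\eta)g_-',\qquad Y=\eta f_+-(1-\eta)f_- .
$$
With integrals taken over the chord, we have
$$
w_+-W=\int\eta w_y\,dy,\quad w_--W=-\int(1-\eta)w_y\,dy,\quad W'=\frac1h\int(w_x+bw_y)\,dy .
$$
Therefore
\begin{equation}\label{SZ}
S=\int_0^1(f_+w_++f_-w_-)\,dx=\int_0^1q'W\,dx+\int_\Omega Yw_y
=\int_\Omega Z\cdot\nabla w,
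\end{equation}
where $Z=(-q/h,\ Y-bq/h)$.

The average of $Y^2$ over a chord is $\frac13(f_+^2-f_+f_-+f_-^2)\le\frac12(f_+^2+f_-^2)$. For
the average $B$ of $b^2$ we claim that
$$
B=\tfrac13h'^2-g_+'g_-'\le\tfrac13d^2+\eps d+\eps^2,\qquad d:=\max\{-h';0\}.
$$
If $h'\ge0$, then $|g'_\pm|\le\eps$ and $B\le\eps^2$. If both slopes are negative, then
$B\le\frac13d^2$. In the remaining case the slopes are $\alpha\in[0,\eps]$ and $-d-\alpha$, so
that $B=\frac13d^2+\alpha d+\alpha^2$. This proves the claim.

Since $h$ is concave and nonnegative, $(1-x)d\le h$ and $\int_0^1d(x)\,dx\le\max h\le2\eps$.
Also $q^2\le2S(1-x)$, whence $q^2d/h\le2S$. Using Lemma \ref{bessel}, we obtain
\begin{align*}
\|Z\|_{2,\Omega}^2&\le\int_0^1(1+2B)\frac{q^2}h\,dx+\int_0^1h\,(f_+^2+f_-^2)\,dx\\
&\le(1+2\eps^2)\frac{4S}{j^2A}+4S\Big(\frac{2\eps}3+\eps\Big)+2\eps S
\le\frac{4S}{j^2A}(1+34\eps^2).
\end{align*}
The last step uses $A\le\eps$ and $\frac{26}3\cdot\frac{j^2}4<32$. Now apply the Cauchy
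inequality to (\ref{SZ}).
\end{proof}

Lemma \ref{flux} takes no account of the extra boundary length $E$, which lowers $\sigma$. On
the other hand, this length increases $P^3$. The second effect wins if the eigenfunction is not
too large away from the tip.

\begin{Proposition}\label{PrNarrow}
Let $\Omega$ be narrow, and let $v$ be an eigenfunction for $\sigma(\Omega)$ with
$\mean{v^2}_{\partial\Omega}=1$. Suppose that $v^2\le1.5$ at all boundary points whose distance
from the tip along $\partial\Omega$ is at least $P/10$. Then $\Phi(\Omega)>2j^2$.
\end{Proposition}

\begin{proof}
The measure $d\mu=ds-|dx|$ on $\partial\Omega$ is nonnegative and has total mass $E$. Within the
distance $P/10$ from the tip we have $d\mu\le\frac{\eps^2}2ds$ by Lemma \ref{geom}. By the second
part of the same lemma,
$$
J:=\int_{\partial\Omega}v^2d\mu\le1.5E+\tfrac12\eps^2P\le1.516E .
$$
Since $\mean{v}_{\partial\Omega}=0$, the constant $c$ of Lemma \ref{flux} satisfies
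$2c=-\int v\,d\mu$, so that $2c^2\le\frac12EJ$. Hence
$$
S[v]=P-J-2c^2\ge P-1.52E\ge P(1-0.76E).
$$
We have $\|\nabla v\|^2_{2,\Omega}=\sigma P$ and $P^3\ge8(1+1.5E)$. Moreover, $a\le\eps/4$ gives
$$
(1+34\eps^2)(1+a^2)\le1+35\eps^2\le1+0.55E .
$$
Thus Lemma \ref{flux} yields
$$
\Phi(\Omega)\ge2j^2\,\frac{(1+1.5E)(1-0.76E)}{1+0.55E}
=2j^2\,\frac{1+0.74E-1.14E^2}{1+0.55E}.
$$
The last fraction exceeds $1$ because $0<E<0.003$.
\end{proof}

\section{Estimates for inner parallel polygons}

Now $\Omega$ is an arbitrary convex polygon, with vertices $p_i$ and exterior angles
$\beta_i\in(0,\pi)$, $\sum\beta_i=2\pi$. The sets
$$
\Omega_t=\{p\in\Omega:\ {\rm dist}(p,\partial\Omega)>t\},\qquad 0\le t<r,
$$
are convex polygons, and $\frac d{dt}A(\Omega_t)=-P(\Omega_t)$. We study the quantity
\begin{equation}\label{R}
R(\Omega)=\frac AP\,\limsup_{t\to+0}\frac{\log\Phi(\Omega_t)-\log\Phi(\Omega)}t .
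\end{equation}
It is scale invariant, so in this section we take $P=1$ and $A=a$. We identify $\partial\Omega$
with the circle $\mathbb R/\mathbb Z$ by the arc length $s$; a prime denotes $d/ds$. Put
$$
k_i=2\tan\frac{\beta_i}2\ge\beta_i,\qquad m_i=ak_i,\qquad m=\sum m_i .
$$
Then
\begin{equation}\label{lhu}
2\pi a\le m\le\tfrac12 .
\end{equation}
The upper bound is Lhuilier's inequality $P^2\ge2A\sum k_i$. It is Minkowski's inequality for
the mixed area of $\Omega$ and the polygon with the same normals circumscribed about the unit
disk (see \cite{Sch}, Sec.~7.2).

\subsection{The first variation}

Fix an eigenfunction $v$ for $\sigma=\sigma(\Omega)$ such that $\int_0^1v^2ds=1$. Recall that
$\int_0^1v\,ds=0$.

\begin{Lemma}\label{var}
The trace of $v$ belongs to $H^1(\mathbb R/\mathbb Z)$, and
\begin{equation}\label{Rbound}
R(\Omega)\le-\frac a\sigma\int_0^1v'^2ds+\sum m_iv(p_i)^2+1-3m+a\sigma+2a^2 .
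\end{equation}
\end{Lemma}

\begin{proof}
There is a function $\varphi\in C^\infty(\overline\Omega)$ with $\partial_{\bf n}\varphi=1$ on
every side. Indeed, take a suitable linear function near each vertex and
$-{\rm dist}(\cdot,\partial\Omega)$ near the rest of the boundary, and glue them with cut-off
functions that are radial about the vertices. The function $v\exp(-\sigma\varphi)$ solves a
homogeneous Neumann problem with right-hand side in $L^2(\Omega)$. Since $\Omega$ is convex, it
belongs to $H^2(\Omega)$ (\cite{Gr}, Theorem 3.2.1.3).

Thus $v$ extends to a function in $H^2(\mathbb R^2)$. In particular, $v$ is continuous, and the
trace of $\nabla v$ on a line varies continuously in $L^2$ when the line is translated. This
proves the first claim.

For small $t$, each side of $\Omega_t$ is obtained from a side of $\Omega$ by a normal shift
through the distance $t$ and by removing a piece of length $tk_i/2$ at each end $p_i$. As
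$\partial_{\bf n}v=\sigma v$, it follows that
\begin{align*}
\int_{\Omega_t}|\nabla v|^2&=\sigma-t\Big(\int_0^1v'^2ds+\sigma^2\Big)+o(t),\\
\int_{\partial\Omega_t}v^2ds&=1-t\Big(2\sigma+\sum k_iv(p_i)^2\Big)+o(t),\qquad
\int_{\partial\Omega_t}v\,ds=O(t).
\end{align*}
Taking $v-\mean{v}_{\partial\Omega_t}$ as a test function on $\Omega_t$, we get
$$
\log\frac{\sigma(\Omega_t)}{\sigma}\le
t\Big(-\frac1\sigma\int_0^1v'^2ds+\sigma+\sum k_iv(p_i)^2\Big)+o(t).
$$
At $t=0$, the right derivatives of $\log P^3$, $-\log A$, and $-\log(1+a^2)$ are $-3m/a$, $1/a$,
and $2a(1-2m)/(1+a^2)\le2a$, respectively. We add these and multiply by $a$.
\end{proof}

\subsection{An inequality on the circle}

On the functions in $H^1(\mathbb R/\mathbb Z)$ with zero mean we use the scalar product
$$
[u,w]=\frac1{2j^2}\int_0^1u'w'\,ds+\frac12\int_0^1uw\,ds .
$$
Let $G$ be the even $1$-periodic function given by
$$
G(s)=\frac{j\cosh\big(j(s-\frac12)\big)}{\sinh(j/2)}-2,\qquad 0\le s\le1 .
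$$
It has zero mean and satisfies $-\frac1{2j^2}G''+\frac12G=\delta_0-1$. Hence
\begin{equation}\label{repr}
u(s)=[u,G(\cdot-s)].
\end{equation}
From $\exp(j)=46.141\ldots$ we find
\begin{gather*}
G_0:=G(0)=j\coth(j/2)-2=2.0014\ldots,\\
G(\tfrac1{10})=0.794\ldots,\qquad G(\tfrac12)=-0.846\ldots,\\
\int_0^1G^2ds=\frac{j^2}{2\sinh^2(j/2)}+G_0-2=0.666\ldots
\end{gather*}
Since $G$ decreases on $[0,\frac12]$, we have
\begin{equation}\label{num}
2<G_0<2.0015,\qquad |G|<0.847\ \ \mbox{on}\ \ [\tfrac1{10},\tfrac9{10}],\qquad
\|G\|_{2,(0,1)}>0.816 .
\end{equation}

\begin{Lemma}\label{circle}
Let $u\in H^1(\mathbb R/\mathbb Z)$ have zero mean. Then $u(s)^2\le G_0[u,u]$ for all $s$. If the
distance between $s_1$ and $s_2$ on the circle is at least $\frac1{10}$, then
$$
u(s_1)^2+u(s_2)^2\le2.85\,[u,u].
$$
\end{Lemma}

\begin{proof}
Both claims follow from (\ref{repr}). For the second one, the largest eigenvalue of the Gram
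matrix of $G(\cdot-s_1)$ and $G(\cdot-s_2)$ is $G_0+|G(s_1-s_2)|<2.85$.
\end{proof}

\subsection{Strict decrease below the critical level}

The next proof rests on the fact that $mG_0$ can exceed $1$ only by a very small amount.

\begin{Proposition}\label{PrFlow}
If a convex polygon satisfies $\Phi(\Omega)\le2j^2$, then $R(\Omega)<-10^{-4}$.
\end{Proposition}

\begin{proof}
Suppose that $\Phi(\Omega)\le2j^2$ and $R(\Omega)\ge-10^{-4}$. We shall verify the hypotheses of
Proposition \ref{PrNarrow}, which gives a contradiction.

Put $N=[v,v]$. By Wirtinger's inequality, $N\ge2\pi^2/j^2+\frac12>1.844$. The assumption on
$\Phi$ gives $a/\sigma\ge(1-a^2)/(2j^2)$ and $a\sigma\le30a^2$. Therefore (\ref{Rbound}) implies
$$
-10^{-4}\le-N+\sum m_iv(p_i)^2+3\big(\tfrac12-m\big)+(N+32)a^2 .
$$
Dividing by $N$ and using (\ref{lhu}), we arrive at
\begin{equation}\label{key}
1-0.000055\le\frac1N\sum m_iv(p_i)^2+1.63\big(\tfrac12-m\big)+19a^2 .
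\end{equation}

\emph{Step 1: the masses are concentrated on a short arc.}
Let $M=\max_{\partial\Omega}|v|$. Let $I$ be the open arc of length $\frac15$ centered at a point
where this maximum is attained. Denote by $V$ the maximum of $|v|$ on $\partial\Omega\setminus I$.
Let $\tau$ and $m_*$ be the sums of $\beta_i$ and of $m_i$ over the vertices outside $I$.

The arc $\partial\Omega\setminus I$ has length $\frac45$, while the distance between its ends is
at most $\frac15$. If $\tau<\pi$, then all its tangent vectors lie within the angle $\tau/2$ of a
fixed direction, so that $\frac45\cos\frac\tau2\le\frac15$. In any case $\tau>2.6$, and
$m_*\ge2.6a$. Together with (\ref{lhu}), this gives
$$
\nu:=\min\{m_*;m/2\}\ge2.6a .
$$
By Lemma \ref{circle},
$$
\sum m_iv(p_i)^2\le(m-2\nu)M^2+\nu(M^2+V^2)\le(2.0015\,m-1.15\,\nu)N .
$$
Substituting this in (\ref{key}), we obtain
\begin{equation}\label{conc}
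0.37\big(\tfrac12-m\big)+1.15\,\nu\le0.000805+19a^2 .
\end{equation}
In particular, $(2.99-19a)a\le0.000805$. Since $a<0.08$, it follows that $a<0.00055$. Then
$19a^2<0.000006$, and the right-hand side of (\ref{conc}) is less than $0.000811$. Hence
$$
a<0.000272,\qquad \big(\tfrac12-m\big)+\nu<0.0022 .
$$
The second inequality shows that $\nu<m/2$, that is, $\nu=m_*$. Thus the vertices in $I$ carry
the mass $m-m_*>0.4978$.

\emph{Step 2: the polygon is narrow.}
Let $p_1$ be a vertex in $I$ with the largest exterior angle. The exterior angles in $I$ add up
to $2\pi-\tau<3.69$. So every other vertex in $I$ has $\beta_i<2$, and therefore
$k_i\le\beta_i\tan1<1.56\,\beta_i$. The total mass of these vertices is less than
$1.56\cdot3.69\,a<0.0016$. Hence
\begin{equation}\label{m1}
m_1>0.496 .
\end{equation}
Let $\eps=\cot(\beta_1/2)$ be the tangent of half the interior angle at $p_1$. Then $m_1=2a/\eps$,
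so that $a>0.248\,\eps$ and $\eps<\frac1{800}$. Place $p_1$ at the origin and direct the $x$-axis
along the bisector. The similar copy of $\Omega$ whose projection on this axis is $(0,1)$ has
perimeter greater than $2$. Its area is therefore greater than $4a>0.992\,\eps$. Thus
(\ref{narrow}) holds, and $\Omega$ is narrow with tip $p_1$.

\emph{Step 3: the eigenfunction is close to a multiple of $G$.}
We count $s$ from $p_1$. In (\ref{key}) we use $v(p_i)^2\le G_0N$ for $i\ne1$, the inequality
$1.63<G_0$, and $19a^2<0.000006$. This gives
$$
m_1\Big(G_0-\frac{v(0)^2}N\Big)\le\frac{G_0}2-1+0.000061<0.00082 .
$$
Write $v=\kappa G+z$ with $\kappa=v(0)/G_0$. By (\ref{repr}) we have $[z,G]=0$, so (\ref{m1})
yields
$$
0\le[z,z]=N-\kappa^2G_0=N\Big(1-\frac{v(0)^2}{G_0N}\Big)\le0.00083\,N .
$$
It follows from (\ref{num}) and Lemma \ref{circle} that
$$
0.706\sqrt N\le|\kappa|\le0.708\sqrt N,\qquad \max|z|\le0.041\sqrt N .
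$$
The normalization of $v$ now gives
$$
1\ge|\kappa|\,\|G\|_{2,(0,1)}-\max|z|\ge(0.706\cdot0.816-0.041)\sqrt N\ge0.535\sqrt N .
$$
Hence, for $s\in[\frac1{10},\frac9{10}]$,
$$
|v(s)|\le(0.708\cdot0.847+0.041)\sqrt N\le\frac{0.641}{0.535}<1.2 .
$$
Thus $v^2<1.5$ on this arc, and Proposition \ref{PrNarrow} gives $\Phi(\Omega)>2j^2$. This
contradicts our assumption.
\end{proof}

\section{The exact constant for convex domains}

We need two known facts. First, $\sigma$, as well as $A$ and $P$, is continuous when convex plane
domains converge in the Hausdorff metric to a convex domain (\cite{Bo}; see also \cite{HM},
Sec.~2).

The second fact is the rough bound mentioned in the Introduction; we recall its proof (cf.
\cite{KS}). Put the origin at the center of an inscribed disk, so that $p\cdot{\bf n}\ge r$ for
a.e.\ $p\in\partial\Omega$. If $\mean{w}_\Omega=0$, then the divergence theorem and \cite{PW} give
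$$
r\|w\|^2_{2,\partial\Omega}\le\int_\Omega(2w^2+2w\,p\cdot\nabla w)
\le\Big(\frac2{\pi^2}+\frac2\pi\Big)D^2\|\nabla w\|_{2,\Omega}^2 .
$$
Since $A\le rP$ and $2D\le P$, every convex domain satisfies
\begin{equation}\label{crude}
\frac{\sigma P^3}A\ge\frac{2\pi^2}{1+\pi}>4.76,\qquad\mbox{and so}\qquad\Phi(\Omega)>4 .
\end{equation}

\begin{Theorem}\label{ThMain}
For every bounded convex domain $\Omega\subset\mathbb R^2$,
\begin{equation}\label{final}
\sigma(\Omega)\ge2j^2\,\frac A{P^3}\Big(1+\frac{A^2}{P^4}\Big)>2j^2\,\frac A{P^3}.
\end{equation}
For the isosceles triangles $\triangle_\eps=\{0<x<1,\ |y|<\eps x\}$, the quantity $\sigma P^3/A$
tends to $2j^2$ as $\eps\to0$. Thus the infimum of $\sigma P^3/A$ over convex plane domains equals
$2j^2$ and is not attained.
\end{Theorem}

\begin{proof}
We have to show that $\Phi(\Omega)\ge2j^2$. By continuity it suffices to consider polygons.
Suppose that a convex polygon has $\Phi(\Omega)<2j^2$, and put $\Phi(t)=\Phi(\Omega_t)$ and
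$A(t)=A(\Omega_t)$. These functions are continuous on $[0,r)$.

Note that $(\Omega_t)_{t'}=\Omega_{t+t'}$. By Proposition \ref{PrFlow}, the upper right derivative
of $\Phi$ is negative at every $t$ where $\Phi(t)\le2j^2$. Hence $\Phi\le2j^2$ on the whole
interval $[0,r)$. Indeed, if $\Phi(t_1)>2j^2$, we get a contradiction at the last point $t<t_1$
where $\Phi(t)\le2j^2$.

Thus Proposition \ref{PrFlow} applies to every $\Omega_t$. Since $(\log A)'=-P/A$, it says that
the continuous function $\log\Phi(t)-10^{-4}\log A(t)$ has a negative upper right derivative
everywhere. This function is therefore nonincreasing. But $A(t)\to0$ as $t\to r$, so that
$\Phi(t)\to0$. This contradicts (\ref{crude}), and (\ref{final}) is proved.

On $\triangle_\eps$ consider the smooth function $w=J_0(j\sqrt x)$. It satisfies
$-(xw')'=\frac{j^2}4w$ and $w'(1)=0$. Hence $\int_0^1w\,dx=0$ and
$$
\|\nabla w\|^2_{2,\triangle_\eps}=2\eps\int_0^1xw'^2dx=\frac{\eps j^2}2\int_0^1w^2dx .
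$$
As $\eps\to0$, we have
$\|w-\mean{w}_{\partial\triangle_\eps}\|^2_{2,\partial\triangle_\eps}\to2\int_0^1w^2dx$, and so
$\sigma(\triangle_\eps)\le\frac14j^2\eps\,(1+o(1))$. Since $A=\eps$ and $P\to2$, this and
(\ref{final}) prove the second claim.
\end{proof}

\begin{Corollary}\label{Cor}
Let $\Omega$ be a bounded convex plane domain. For every measurable
$\Gamma\subset\partial\Omega$ of positive length,
\begin{equation}\label{C2}
C_2(\Omega,\Gamma)<\frac1j\sqrt{\frac{P^3}{2A}}\le\frac{P}{j\sqrt r}\le\frac{2(D+3r)}{j\sqrt r}.
\end{equation}
In none of these three bounds can $j$ be replaced by a larger number.
\end{Corollary}

\begin{proof}
The first inequality follows from (\ref{mono}) and (\ref{final}). The second one holds because
$2A=\int_{\partial\Omega}p\cdot{\bf n}\,ds\ge rP$. The minimal width of $\Omega$ is at most $3r$
by Blaschke's theorem. So $\Omega$ lies in a rectangle with sides $D$ and $3r$, which gives the
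third inequality. For $\Omega=\triangle_\eps$ and $\Gamma=\partial\Omega$, the ratio of any two
terms in (\ref{C2}) tends to $1$ as $\eps\to0$.
\end{proof}

\begin{Remark}
For $\Gamma=\partial\Omega$, the first bound in (\ref{C2}) exceeds the true constant by a factor
less than $2$ on every convex domain. Indeed, put the origin at the centroid of
$\partial\Omega$. Testing with the two coordinate functions gives
$\sigma\int_{\partial\Omega}|p|^2ds\le2A$. H.~Sachs \cite{Sa} proved that
$\int_{\partial\Omega}|p|^2ds\ge P^3/54$ for closed convex curves. Therefore
$$
2j^2<\frac{\sigma P^3}A\le108,\qquad\mbox{and}\qquad\sqrt{108/(2j^2)}<1.92 .
$$
For the square, Theorem 2.2 of \cite{NR} gives $\sigma P^3/A\approx88.1$.
\end{Remark}

\section{An application of the estimate}

Theorem 4.1 of \cite{NR} bounds the error caused by simplifying the data of an elliptic problem,
in terms of the constants of the mesh cells. Corollary \ref{Cor} makes the boundary term explicit
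for all convex cells, whatever their angles and number of sides. We state this for the case in
which the Dirichlet data are not changed.

Let a bounded Lipschitz plane domain $\Omega$ be split into finitely many nonoverlapping convex
cells $\Omega_i$ with areas $A_i$, perimeters $P_i$, and diameters $D_i$. Let $\partial\Omega$ be
the disjoint union of measurable sets $\Gamma^D$ and $\Gamma^N$, where $\Gamma^D$ has positive
length. Put $\Gamma_i=\Gamma^N\cap\partial\Omega_i$ and
$V_0=\{w\in H^1(\Omega):w|_{\Gamma^D}=0\}$. Let $\mathcal A$ be a bounded symmetric matrix
function with $\mathcal A\xi\cdot\xi\ge c|\xi|^2$, $c>0$. Given $u_0\in H^1(\Omega)$,
$f\in L^2(\Omega)$, and $F\in L^2(\Gamma^N)$, define $u\in u_0+V_0$ by
$$
\int_\Omega\mathcal A\nabla u\cdot\nabla w=\int_\Omega fw+\int_{\Gamma^N}Fw\,ds,\qquad w\in V_0 .
$$
Let $\widehat u\in u_0+V_0$ solve the same problem with the data $\widehat f$ and $\widehat F$.
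We write $\Normt{w}^2=\int_\Omega\mathcal A\nabla w\cdot\nabla w$.

\begin{Proposition}
If $\int_{\Omega_i}(f-\widehat f)=0$ and $\int_{\Gamma_i}(F-\widehat F)\,ds=0$ for all $i$, then
$$
\Normt{u-\widehat u}^2\le\frac1c\sum_i\rho_i^2,\qquad
\rho_i=\frac{D_i}\pi\|f-\widehat f\|_{2,\Omega_i}
+\frac1j\sqrt{\frac{P_i^3}{2A_i}}\,\|F-\widehat F\|_{2,\Gamma_i}.
$$
\end{Proposition}

\begin{proof}
We argue as in \cite{NR}. The function $w=u-\widehat u$ belongs to $V_0$, and
$$
\Normt{w}^2=\sum_i\int_{\Omega_i}(f-\widehat f)\big(w-\mean{w}_{\Omega_i}\big)
+\sum_i\int_{\Gamma_i}(F-\widehat F)\big(w-\mean{w}_{\partial\Omega_i}\big)ds .
$$
By the Payne--Weinberger inequality and (\ref{C2}), the right-hand side does not exceed
$\sum_i\rho_i\|\nabla w\|_{2,\Omega_i}$. It remains to use the Cauchy inequality and
$c\|\nabla w\|^2_{2,\Omega}\le\Normt{w}^2$.
\end{proof}

\end{document}
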